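\documentclass[11pt,reqno]{amsart}
\allowdisplaybreaks[4]
\usepackage{amssymb,tcolorbox,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\pa}{\partial}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\lv}{\langle 0|}
\newcommand{\rv}{|0\rangle}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\ini}{in}

\begin{document}

\title{Bosonic construction of all CKP tau functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
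Wang, Guan and Cheng asked whether the inverse bosonic vacuum expectation value $\lv e^{H(t)}g\rv^{-1}$, $g\in Sp_\infty$, is a CKP tau function in the sense of Chang and Wu. They proved this when $g$ is a finite product of Darboux factors $e^{\beta^2/2}$. We prove it for general $g$ and any number $N$ of components, and for generators with bounded coefficients we continue the formula beyond its domain of convergence. We also prove the converse: every CKP tau function whose square is a quotient of formal power series, singular at the origin or not, comes from a product of two exponentials of quadratic bosonic operators. As an application, such a square is always a power series with at most $2N$ irreducible factors, all of them simple. In particular, no nonconstant rational function is a Chang--Wu tau function.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Backgrounds}
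\subsubsection{CKP hierarchy}
The CKP hierarchy \cite{DJKM} consists of the odd KP flows of a Lax operator with $L^*=-L$. We treat it together with its $N$--component extension \cite{KL2,Z}; the scalar hierarchy is the case $N=1$.

The times are $t=(t_{a,n})$, where $1\le a\le N$ and $n=1,3,5,\dots$. Let $\cR=\CC[[t]]$ be the ring of all formal sums of monomials in the times, and let $\cK$ be its field of fractions. Put
\[
\pa_a=\pa_{t_{a,1}},\qquad \xi_a(t,z)=\sum_n t_{a,n}z^n,\qquad \xi={\rm diag}(\xi_1,\dots,\xi_N).
\]
The sequence $[z^{-1}]_b$ has entries $\delta_{ab}z^{-n}/n$, and for $h\in\cK$ we write $h^{[b]}=h(t-2[z^{-1}]_b)\in\cK[[z^{-1}]]$.

A wave function is an $N\times N$ matrix $\Psi=we^{\xi}$, where $w=I+O(z^{-1})$ has coefficients in $\cK$, such that
\begin{equation}\label{bil}
\Res_z\Psi(t,z)\Psi(t',-z)^\top=0.
\end{equation}
This equation is understood through its Taylor expansion in $t'-t$. For $N=1$, Chang and Wu \cite{CW} expressed the wave function by a single function of the odd times:
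\[
w=\Big(1+\frac1z\pa_1\log\frac{\tau^{[1]}}{\tau}\Big)^{1/2}\,\frac{\tau^{[1]}}{\tau}.
\]
Zabrodin \cite{Z} showed that for any $N$ the same formula gives all diagonal entries of $w$ in terms of one function $\tau$. After squaring, only $\tau^2$ appears, so the definition can be stated as follows.

\begin{definition}\label{def}
Let $T\in\cK\setminus\{0\}$. We call $\tau=T^{1/2}$ a \emph{CKP tau function} if there is a wave function $\Psi=we^{\xi}$ with
\begin{equation}\label{cw}
w_{bb}^2=\Big(1+\frac1{2z}\pa_b\Big)\frac{T^{[b]}}{T},\qquad 1\le b\le N.
\end{equation}
It is \emph{regular} if $T$ is a unit of $\cR$, and \emph{singular} otherwise.
\end{definition}

For example, when $N=1$ and $x=t_{1,1}$, the function $\tau=x^{1/2}$ is a singular tau function with $w=1-(xz)^{-1}$.

\subsubsection{Free bosons and the tau function}
Consider bosons $\phi^a_j$, $j\in\ZZ+\frac12$, with
\[
[\phi^a_i,\phi^b_j]=(-1)^{j-\frac12}\delta_{ab}\delta_{i,-j},\qquad
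\phi^a_{-j}\rv=0,\quad \lv\phi^a_j=0\quad(j>0),
\]
and set
\[
\phi^a(z)=\sum_j\phi^a_jz^{j-\frac12},\qquad
H^a_n=\frac12\sum_j(-1)^{j+\frac12}\phi^a_j\phi^a_{-j-n},\qquad
H(t)=\sum_{a,n}t_{a,n}H^a_n .
\]
Let $\mathfrak g$ be the space of operators
\[
A=\sum_{a,b,i,j}\alpha^{ab}_{ij}:\phi^a_i\phi^b_j:\,,\qquad \alpha^{ab}_{ij}=0\ \text{ for }\ i+j\ll0,
\]
where normal ordering puts creation operators on the left. We call $A$ \emph{banded} if its coefficients also vanish for $i+j\gg0$. In \cite{WGC}, $Sp_\infty$ is the set of products $e^{A_1}\cdots e^{A_k}$ with banded $A_l$ and $N=1$.

Date, Jimbo, Kashiwara and Miwa \cite{DJKM} proposed $\lv e^{H(t)}g\rv^{-2}$ as the tau function inherited from KP. The bosonic formalism was then developed by van de Leur, Orlov and Shiota \cite{LOS} and by Anguelova \cite{A}. The Chang--Wu function is the square root of the KP tau function at zero even times \cite{CH,KZ}, so one expects it to equal $\lv e^{H(t)}g\rv^{-1}$. Yang, Geng and Cheng \cite{YGC} arrived at this relation by comparing coefficients of the wave function.

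Wang, Guan and Cheng \cite{WGC} posed the problem of proving \eqref{bil} and \eqref{cw} for this expression. They solved it for $N=1$ and
\begin{equation}\label{fin}
g=e^{\beta_n^2/2}\cdots e^{\beta_1^2/2},\qquad \beta_i\ \text{linear in the bosons},
\end{equation}
by interpreting each factor as a Darboux transformation. They left general $g$ as an expectation and listed several components as a further problem. The recent construction for the constrained CKP hierarchy \cite{CCW} also uses finitely many Darboux steps. On the fermionic side, the Lagrangian Grassmannian is studied in \cite{AHH}, and the polynomial KP tau functions of CKP type are classified in \cite{KL1}. We address the following question.

\begin{tcolorbox}\textbf{Question:}
\textit{Is $\lv e^{H(t)}g\rv^{-1}$ a CKP tau function for every $g$ and every $N$? Does every CKP tau function, including the singular ones, have this form?}
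\end{tcolorbox}

\subsection{Main results}
Write $\phi^b(z)=\phi^b_+(z)+\phi^b_-(z)$, where $\phi^b_-$ contains the negative powers of $z$. The following identity replaces the induction on Darboux steps, and it explains the square root in the Chang--Wu formula.

\begin{proposition}\label{P1}
For each $b$,
\[
\lv\, e^{H(-2[z^{-1}]_b)}=\lv\exp\big(-z\,\phi^b_-(z)^2\big).
\]
\end{proposition}

The exponential series in an element of $Sp_\infty$ can diverge. Our first theorem therefore covers three readings of the vacuum expectation value: formal, convergent, and analytically continued.

\begin{theorem}\label{T1}
Let $A_1,\dots,A_k\in\mathfrak g$ and $g(s)=e^{s_1A_1}\cdots e^{s_kA_k}$.
\begin{enumerate}
\item[(i)] As formal power series in $s$,
\[
\tau=\lv e^{H(t)}g(s)\rv^{-1},\qquad
\Psi_{ab}=\frac{\lv\phi^a_{-1/2}\,e^{H(t)}\phi^b(z)g(s)\rv}{\lv e^{H(t)}g(s)\rv}
\]
satisfy \eqref{bil} and \eqref{cw}.
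\item[(ii)] Let $g=e^{A_1}\cdots e^{A_k}$. Suppose that the exponential series, applied one after another to $\rv$, converge coefficientwise, and that $g\rv\ne0$. Then $\lv e^{H(t)}g\rv^{-1}$ is a regular CKP tau function.
\item[(iii)] Suppose that the $A_l$ are banded and have bounded coefficients. Then every Taylor coefficient in $t$ of $T_s=\lv e^{H(t)}g(s)\rv^{-2}$ is an entire function of $s$. For every $s\in\CC^k$, the series $T_s$ is nonzero and $T_s^{1/2}$ is a CKP tau function.
\end{enumerate}
\end{theorem}

For the converse, label the pairs $(a,k)$, $k\geq 0$, by the positive integers $\mu=Nk+a$, and put
\[
y_\mu=\phi^a_{k+\frac12},\qquad D_\mu=(-1)^k\phi^a_{-k-\frac12},\qquad [D_\mu,y_\nu]=\delta_{\mu\nu}.
\]
Take an arbitrary symmetric matrix $(C_{\mu\nu})$ and set
\[
Q=\frac12\sum_{\mu,\nu}C_{\mu\nu}y_\mu y_\nu,\qquad \tau_Q=\lv e^{H(t)}e^Q\rv^{-1}.
\]
Let $\beta_1,\dots,\beta_r$, $r\ge0$, be linearly independent linear forms in the $y_\mu$, with infinite sums allowed. Choose finite combinations $\beta_i^*$ of the $D_\mu$ with $[\beta^*_i,\beta_j]=\delta_{ij}$, and put
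\[
J=\frac12\sum_{i=1}^r\big(\beta_i^2+(\beta_i^*)^2\big),\qquad
\Omega_{ij}=\tau_Q\,\lv e^{H(t)}\beta_i\beta_je^Q\rv .
\]
Both $Q$ and $J$ lie in $\mathfrak g$; they need not be banded.

\begin{theorem}\label{T2}
For all such data,
\begin{equation}\label{rot}
\lv e^{H(t)}e^Qe^{\theta J}\rv^{-2}=\tau_Q^2\,\det(\cos\theta\cdot I-\sin\theta\cdot\Omega).
\end{equation}
Use this identity to define the left side for all $\theta\in\CC$. Then the CKP tau functions are exactly the functions
\begin{equation}\label{all}
\tau=c\,\lv e^{H(t)}e^Qe^{\frac\pi2J}\rv^{-1},\qquad c\in\CC\setminus\{0\}.
\end{equation}
The number $r$ is the order of vanishing of $\tau^2$ at $t=0$. For $N=1$, the map $Q\mapsto\tau_Q$ is a bijection onto the regular tau functions with $\tau(0)=1$.
\end{theorem}

Theorem \ref{T2} does not assume that $\tau$ comes from a KP tau function or from a point of a Grassmannian, and it allows $\tau^2$ to have poles. The next result shows that poles and multiple zeros never occur.

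\begin{theorem}\label{T3}
Let $\tau$ be a CKP tau function. Then $\tau^2\in\cR$, and $\tau^2$ is a unit times a product of at most $2N$ pairwise non--associated irreducible elements. The bound $2N$ is attained. In particular, $\tau$ lies in $\cK$ only if it is regular.
\end{theorem}

\begin{corollary}\label{C1}
Let $N=1$. No nonconstant rational function of finitely many times is a Chang--Wu tau function.
\end{corollary}

This contrasts with BKP, where every Schur $Q$--function is a tau function. It is consistent with \cite{KL1}, whose polynomials correspond to $\tau^2$.

\begin{remark}\label{R1}
Theorem \ref{T1} cannot be obtained by rewriting $g\rv$ with a product \eqref{fin}, which is the route suggested in \cite[Remark 1]{WGC}. Such a product gives a multiple of $e^Q\rv$ with $(C_{\mu\nu})$ of rank at most $n$, whereas $e^{H_{-1}}\in Sp_\infty$ already gives infinite rank. See the example in Subsection \ref{S21}.
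\end{remark}

\section{From free bosons to tau functions}
We begin by solving the bosonic bilinear equation. We then prove Proposition \ref{P1} and deduce the Chang--Wu formula. A lemma on Hankel determinants supplies the nonvanishing that is needed to complete Theorem \ref{T1}.

\subsection{Gaussian vectors}\label{S21}
Over a commutative $\CC$--algebra $R$, the completed Fock space is $R[[y]]$. Here $D_\mu=\pa/\pa y_\mu$, $\rv=1$ and $\lv v=v(0)$. For $A\in\mathfrak g$, each coefficient of $Av$ is a finite sum, so $\mathfrak g$ acts on this space. The operators $H^a_n$ with $n>0$ commute with each other and kill $\rv$. Moreover \cite{LOS}
\begin{equation}\label{Hphi}
[H^a_n,\phi^b(z)]=\delta_{ab}z^n\phi^b(z),\qquad \lv H^b_1=\tfrac12\lv D_b^2 .
\end{equation}

Let $\cH=\CC((z^{-1}))^N=\cH_+\oplus\cH_-$, where $\cH_+=\CC[z]^N$ and $\cH_-=z^{-1}\CC[[z^{-1}]]^N$. We write $f=f_++f_-$ accordingly, and put
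\[
\omega(f,h)=\Res_z\sum_af_a(z)h_a(-z),\qquad \phi[f]=\Res_z\sum_a\phi^a(z)f_a(-z).
\]
Then $\phi[z^ke_a]=D_{Nk+a}$ and $\phi[(-z)^{-k-1}e_a]=y_{Nk+a}$, where $e_a$ is the standard basis of $\CC^N$. Also
\[
\big[\phi[f],\phi[h]\big]=\omega(f,h),\qquad \big[H(t),\phi[f]\big]=-\phi[\xi f].
\]
A quadratic form $Q$ defines a map $C:\cH_+\to\cH_-$ by $\phi[Cp]=[\phi[p],Q]$. Its matrix is $(C_{\mu\nu})$, and
\begin{equation}\label{ann}
\phi[f]e^Q\rv=0\iff f_-=-Cf_+ .
\end{equation}

The bosonic bilinear equation of \cite{DJKM,LOS} is $S(v\otimes v)=0$, where
\[
S=\Res_z\sum_a\phi^a(z)\otimes\phi^a(-z)=\sum_\mu(D_\mu\otimes y_\mu-y_\mu\otimes D_\mu).
\]
For $X$ linear in the bosons we have $[S,X\otimes1]=1\otimes X$ and $[S,1\otimes X]=-X\otimes1$. Hence $S$ commutes with $A\otimes1+1\otimes A$ for $A\in\mathfrak g$. So $e^{H(t)}$, and $e^{sA}$ with formal $s$, map solutions to solutions.

\begin{lemma}\label{L1}
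Let $S(v\otimes v)=0$. If $v(0)$ is invertible in $R$, then $v=v(0)e^Q$ for a quadratic form $Q$ over $R$. If $R=\CC$ and $v\neq0$, then $v(0)\ne0$.
\end{lemma}
\begin{proof}
For $h=\log(v/v(0))$ the equation reads
\[
\sum_\mu y'_\mu (D_\mu h)(y)=\sum_\mu y_\mu (D_\mu h)(y').
\]
The right side is linear in $y$, so each $D_\mu h$ is a linear form. This proves the first claim.

For the second, let $v_d$ be the nonzero homogeneous part of $v$ of lowest degree $d$. Then $S(v_d\otimes v_d)=0$. The two sums in this equation have bidegrees $(d-1,d+1)$ and $(d+1,d-1)$, so each vanishes. Thus $D_\mu v_d=0$ for all $\mu$, and $d=0$.
\end{proof}

Wick's theorem holds for the functional $X\mapsto\lv Xe^Q\rv$: its value on a product of linear operators is the sum, over all pairings, of the products of its values on the pairs. Indeed, $\lv e^{-Q}=\lv$, and conjugation by $e^Q$ preserves linear operators.

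\medskip
\noindent\textbf{Example.} Let $g$ be of the form \eqref{fin}. If $p\in\cH_+$ and $\phi[p]$ commutes with every $\beta_i$, then $\phi[p]g\rv=0$. By \eqref{ann}, $C$ has rank at most $n$. Now take $N=1$ and $g=e^{H_{-1}}$. Each coefficient of $g\rv$ is a finite sum, and $g^{-1}\phi[p]g=\phi[e^{1/z}p]$. For a polynomial $p\ne0$, the series $e^{1/z}p$ is never a polynomial. So $C$ is injective, which proves Remark \ref{R1}.

\subsection{Proof of Proposition \ref{P1} and the Chang--Wu formula}
We have $[\phi^a_-(u),\phi^c_+(u')]=\delta_{ac}/(u+u')$, expanded in powers of $u'/u$. Computing $\lv e^{H(t)}\phi^a(u)\phi^c(u')\rv$ by \eqref{Hphi} therefore gives
\begin{equation}\label{two}
\lv e^{H(t)}\phi^a_+(u)\phi^c_+(u')\rv=\delta_{ac}\frac{e^{\xi_a(t,u)+\xi_a(t,u')}-1}{u+u'}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{P1}]
Both exponentials fix $\rv$, and both conjugate linear operators into linear operators. By Wick's theorem, it suffices to compare the two functionals on quadratic monomials.

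At $t=-2[z^{-1}]_b$ we have $e^{\xi_b(t,u)}=(z-u)/(z+u)$, and $\xi_a=0$ for $a\ne b$. So \eqref{two} becomes
\[
-\frac{2z\,\delta_{ab}\delta_{cb}}{(z+u)(z+u')}=-z\,\lv\phi^b_-(z)^2\phi^a_+(u)\phi^c_+(u')\rv.\qedhere
\]
\end{proof}

Proposition \ref{P1} is a twisted counterpart of the identification of an inverse vertex operator with a delta function of the superghost field \cite{VV}.

To take limits later, we clear denominators. Let $T$ and the coefficients of $F=TI+O(z^{-1})$ be power series in $t$, and consider the equations
\begin{equation}\label{quad}
\begin{gathered}
\Res_zF(t,z)e^{\xi(t-t',z)}F(t',-z)^\top=0,\\
F_{bb}^2=TT^{[b]}+\frac1{2z}\big(T\pa_bT^{[b]}-T^{[b]}\pa_bT\big),\qquad 1\le b\le N.
\end{gathered}
\end{equation}
If $T\ne0$, they imply \eqref{bil} and \eqref{cw} for $w=F/T$. Each coefficient of \eqref{quad} is a polynomial in finitely many coefficients of $T$ and $F$. Hence \eqref{quad} is preserved by coefficientwise analytic continuation in parameters.

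\begin{proposition}\label{P2}
Let $v\in R[[y]]$ satisfy $S(v\otimes v)=0$, with $v(0)$ invertible. Put
\[
Z=\lv e^{H(t)}v,\qquad \langle X\rangle=Z^{-1}\lv Xe^{H(t)}v,\qquad w_{ab}=\langle D_a\phi^b(z)\rangle .
\]
Then $T=Z^{-2}$ and $F=Tw$ satisfy \eqref{quad}.
\end{proposition}
\begin{proof}
We have $w_{ab}=\delta_{ab}+\langle D_a\phi^b_-(z)\rangle$ and $Zw_{ab}e^{\xi_b}=\lv D_ae^{H(t)}\phi^b(z)v$. The first equation of \eqref{quad} follows, as in \cite{LOS}, by applying $\lv D_ae^{H(t)}\otimes\lv D_ce^{H(t')}$ to $S(v\otimes v)=0$.

By Lemma \ref{L1} over $R[[t]]$, the vector $e^{H(t)}v$ is $Z$ times the exponential of a quadratic form. So Wick's theorem holds for $\langle\,\cdot\,\rangle$. Fix $b$, and put
\[
X=\phi^b_-(z),\qquad \chi=\langle X^2\rangle,\qquad m=\langle D_bX\rangle=w_{bb}-1 .
\]
Proposition \ref{P1} gives
\[
\frac{Z^{[b]}}Z=\langle e^{-zX^2}\rangle=\sum_{n\ge0}\frac{(2n-1)!!}{n!}(-z\chi)^n=(1+2z\chi)^{-1/2}.
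\]
Hence $T^{[b]}/T=1+2z\chi$.

By \eqref{Hphi}, $[H^b_1,X]=zX-D_b$. Therefore
\begin{align*}
\pa_b\chi&=\langle X^2H^b_1\rangle-\langle X^2\rangle\langle H^b_1\rangle\\
&=\tfrac12\langle D_b^2X^2\rangle-\tfrac12\langle D_b^2\rangle\langle X^2\rangle-2\langle X(zX-D_b)\rangle
=m^2+2m-2z\chi .
\end{align*}
Thus $w_{bb}^2=1+2z\chi+\pa_b\chi$. This is \eqref{cw}, and multiplying by $T^2$ gives the second equation of \eqref{quad}.
\end{proof}

\subsection{A Hankel determinant lemma}
For $\mu=Nk+a$, write $\hat t_\mu=t_{a,2k+1}$ and give this variable weight $\mu$. For $0\ne h\in\cR$, take the terms of $h$ of lowest ordinary degree, and let $\ini(h)$ be the sum of those of lowest weight among them. Then $\ini(h)$ is a polynomial and $\ini(hh')=\ini(h)\ini(h')$. Moreover, $\ini(h)$ is constant exactly when $h$ is a unit.

\begin{lemma}\label{L2}
Let $f_1,\dots,f_r\in\cH_-$ be linearly independent, let $\beta_i=\phi[f_i]$, and put
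\[
\Delta=\det\big(\lv H(t)\beta_i\beta_j\rv\big)=\det\big(-\omega(\xi f_i,f_j)\big).
\]
Then $\Delta\ne0$, and $\ini(\Delta)$ is a constant times a product of at most $2N$ pairwise non--proportional irreducible polynomials.
\end{lemma}
\begin{proof}
The entries of the two matrices agree, since both equal $[[H(t),\beta_i],\beta_j]$. The part of \eqref{two} linear in $t$ shows that, for $\mu=Nk+a$,
\[
\lv H(t)y_\mu y_\nu\rv=
\begin{cases}(-1)^k\,\hat t_{(\mu+\nu)/2},&\mu\equiv\nu \pmod{2N},\\0,&\text{otherwise}.\end{cases}
\]
A change of basis multiplies $\Delta$ by a nonzero constant. We may thus assume that $\beta_i$ is $y_{\mu_i}$ plus terms of larger index, with $\mu_1<\dots<\mu_r$.

The $(i,j)$ entry is then $\lv H(t)y_{\mu_i}y_{\mu_j}\rv$ plus terms of weight greater than $(\mu_i+\mu_j)/2$. So every term of $\Delta$ has weight at least $\sum_i\mu_i$. Up to sign, the part of exactly this weight is a product over the residue classes modulo $2N$ that contain some $\mu_i$. The class with members $\nu_1<\dots<\nu_m$ contributes
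\[
h(\nu_1,\dots,\nu_m)=\det\big(\hat t_{(\nu_i+\nu_j)/2}\big)_{i,j=1}^m .
\]

We show by induction on $m$ that $h$ is nonzero and irreducible. This is clear for $m=1$. For $m\ge2$, the variable $\hat t_{\nu_1}$ occurs only in the entry $(1,1)$. Hence
\[
h=\hat t_{\nu_1}h'+h'',\qquad h'=h(\nu_2,\dots,\nu_m),
\]
where $h'$ and $h''$ do not involve $\hat t_{\nu_1}$. As $h'$ is irreducible, it suffices to show that $h'\nmid h''$.

The variable $\hat t_{(\nu_1+\nu_2)/2}$ occurs only in the entries $(1,2)$ and $(2,1)$, so it is absent from $h'$. The coefficient of its square in $h''$ is $-h(\nu_3,\dots,\nu_m)$, where the empty determinant is $1$. This coefficient is nonzero of degree $m-2$, while $h'$ has degree $m-1$. Thus $h'\nmid h''$.

Finally, $\hat t_{\nu_1}$ is the variable of smallest weight in $h$. So different classes give non--proportional factors.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
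Part (i) is Proposition \ref{P2} with $R=\CC[[s]]$ and $v=g(s)\rv$.

For (ii), note that each coefficient of $S(v\otimes v)$ involves finitely many coefficients of $v$. Suppose that $v$ is a solution over $\CC$ and that $e^Av$ converges coefficientwise. Then $e^{sA}v$ is a solution for $0\le s<1$, and by Abel's theorem also for $s=1$. Hence $g\rv$ is a nonzero solution. Lemma \ref{L1} and Proposition \ref{P2} now apply.

We prove (iii) in three steps. The first is a version of the classical determinant formula for quadratic bosonic operators \cite{B}, regularized as in \cite{SW}.

\emph{Step 1: a determinant formula.}
Let $L^2(S^1,\CC^N)=L_+\oplus L_-$ be the splitting into nonnegative and negative powers of $z$. The form $\omega$ extends to a bounded form on this space. Define $\mathsf a_l$ by $[A_l,\phi[f]]=\phi[\mathsf a_lf]$. This is a banded matrix with bounded entries, so it is a bounded operator whose off--diagonal blocks have finite rank. By the Jacobi identity it is skew with respect to $\omega$. Put
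\[
\gamma=e^{s_1\mathsf a_1}\cdots e^{s_k\mathsf a_k},\qquad
\eta=e^{s_1(\mathsf a_1)_{++}}\cdots e^{s_k(\mathsf a_k)_{++}},\qquad E=\gamma_{++}\eta^{-1}.
\]
Consider pairs $(X,Y)$ of bounded operators on $L^2$ and $L_+$ such that $X_{+-}$, $X_{-+}$ and $X_{++}-Y$ are of trace class. They form a Banach algebra that contains $(\mathsf a_l,(\mathsf a_l)_{++})$. Hence $E-1$ is an entire function of $s$ with values in the trace class. We claim that, in $\CC[[s]]$,
\begin{equation}\label{fred}
\lv g(s)\rv^{-2}=\det E .
\end{equation}

By Lemma \ref{L1}, $g(s)\rv=Z_0e^Q$ with $Z_0=\lv g(s)\rv$. This vector is killed by $\phi[\gamma p]$ for $p\in\cH_+$, so \eqref{ann} gives $C=-\gamma_{-+}\gamma_{++}^{-1}$. Write $\mathsf a=\mathsf a_1$. The part of $A_1$ without creation operators is a finite sum $\frac12\sum\alpha_{\mu\nu}D_\mu D_\nu$, where $(\alpha_{\mu\nu})$ is the symmetric matrix of $\mathsf a_{+-}$. Therefore
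\[
\pa_{s_1}\log Z_0=\lv A_1e^Q\rv=\tfrac12\tr(\mathsf a_{+-}C).
\]
On the other hand, $\pa_{s_1}E=[\mathsf a_{++},E]+\mathsf a_{+-}\gamma_{-+}\eta^{-1}$. The operator $[\mathsf a_{++},E]E^{-1}=[\mathsf a_{++}E^{-1},E-1]$ has trace zero, so
\[
\pa_{s_1}\log\det E=-\tr(\mathsf a_{+-}C).
\]
At $s_1=0$, \eqref{fred} reduces to the case of $k-1$ factors. It follows by induction on $k$.

\emph{Step 2: continuation.}
Keep finitely many times and set the others to zero. Each $H^a_n$ is banded with bounded coefficients. So Step 1 applies to $e^{H(t)}g(s)$, with $\gamma$ replaced by $e^{-\xi}\gamma$ and with $\eta,E,C$ changed accordingly. We obtain
\[
T_s=\det E,\qquad T_s\,C=-(e^{-\xi}\gamma)_{-+}\,\eta^{-1}\det(E)E^{-1}.
\]
The maps $K\mapsto\det(1+K)$ and $K\mapsto\det(1+K)(1+K)^{-1}$ extend to entire maps on the trace class \cite[Chapters 3 and 5]{Si}. Hence both expressions are entire in $(s,t)$. Up to sign, the coefficients of $w-I$ are entries of $C$. So all coefficients of $T_s$ and $F=T_sw$ are entire in $s$, and \eqref{quad} holds for every $s\in\CC^k$.

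\emph{Step 3: nonvanishing.}
Fix $s\in\CC^k$ and put $W=\gamma(s)L_+$. This subspace is closed and isotropic. Its projection to $L_+$ is Fredholm, because $\gamma_{++}$ differs from an invertible operator by one of trace class. So $U=W\cap L_-$ is finite dimensional. By Lemma \ref{L2}, we can fix numerical times $t$, finitely many of them nonzero, such that the form $\omega(\xi\,\cdot,\cdot)$ is nondegenerate on $U$.

Suppose that $T_s=0$. Then the determinant in Step 2 vanishes at $\epsilon t$ for all $\epsilon$. So there are unit vectors $u_\epsilon\in W$ with $e^{-\epsilon\xi}u_\epsilon\in L_-$. As $\epsilon\to0$ we have $(u_\epsilon)_+\to0$. By the Fredholm property, $u_\epsilon$ tends to a unit vector $u\in U$ along a sequence of nonzero $\epsilon\to0$. For $f\in U$, the isotropy of $L_-$ and of $W$ gives
\[
0=\omega(e^{-\epsilon\xi}u_\epsilon,f)=-\epsilon\,\omega(\xi u_\epsilon,f)+O(\epsilon^2).
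\]
Hence $\omega(\xi u,f)=0$ for all $f\in U$, which contradicts the choice of $t$. \qed

\section{From tau functions to free bosons}
We first show that the functions \eqref{all} are tau functions. Next we attach an isotropic subspace of $\cH$ to an arbitrary tau function, in the spirit of Sato's theory \cite{Sa}. The data $Q$ and $\beta_i$ of Theorem \ref{T2} are then read off from this subspace.

\subsection{Singular tau functions}
Fix $Q$ and $\beta_i=\phi[f_i]$ as in Theorem \ref{T2}. Let $U\subset\cH_-$ be the span of the $f_i$, and put
\[
W(Q,U)=U+\{f\in\cH:\ f_-=-Cf_+,\ \omega(f,U)=0\}.
\]

\begin{proposition}\label{P3}
Formula \eqref{rot} holds. The series $T'=\tau_Q^2\det\Omega$ vanishes to order exactly $r$ at $t=0$, and $\ini(T')=\ini(\Delta)$. There is a matrix $F'=T'I+O(z^{-1})$ with coefficients in $\cR$ such that $(T',F')$ satisfies \eqref{quad} and
\begin{equation}\label{orth}
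\Res_zF'(t,z)e^{\xi(t,z)}f(-z)=0\qquad\text{for all } f\in W(Q,U).
\end{equation}
\end{proposition}
\begin{proof}
As formal series in $\theta$,
\[
e^{\theta J}\rv=(\cos\theta)^{-r/2}\exp\Big(\frac\kappa2\sum_i\beta_i^2\Big)\rv,\qquad\kappa=\tan\theta,
\]
since both sides solve $\pa_\theta v=Jv$ and agree at $\theta=0$.

Use the notation of Proposition \ref{P2} for $v=e^Q\rv$, and put $\beta_i(t)=e^{H(t)}\beta_ie^{-H(t)}$. Then $\Omega_{ij}=\langle\beta_i(t)\beta_j(t)\rangle$. Define matrices $q$ and $\rho$ by
\[
q_{ai}=\langle D_a\beta_i(t)\rangle,\qquad \rho_{ib}=\langle\phi^b(z)\beta_i(t)\rangle=O(z^{-1}).
\]
For $\beta=\sum_i\sigma_i\beta_i(t)$, Wick's theorem gives
\[
\langle e^\beta\rangle=e^{\sigma^\top\Omega\sigma/2},\qquad
\langle D_a\phi^b(z)e^\beta\rangle=(w+q\sigma\sigma^\top\rho)_{ab}\,e^{\sigma^\top\Omega\sigma/2}.
\]
Apply $\exp(\frac\kappa2\sum_i\pa_{\sigma_i}^2)$ and set $\sigma=0$. This is formal Gaussian integration with covariance $\kappa I$. It turns $e^\beta$ into $\exp(\frac\kappa2\sum_i\beta_i(t)^2)$, and it turns the two right sides into
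\[
\det(I-\kappa\Omega)^{-1/2},\qquad
\big(w+\kappa\,q(I-\kappa\Omega)^{-1}\rho\big)_{ab}\det(I-\kappa\Omega)^{-1/2}.
\]
(For $N=1$, the first of these is the determinant of \cite[Theorem 3]{WGC}.) Put $M=\cos\theta\cdot I-\sin\theta\cdot\Omega$. The pair that Proposition \ref{P2} attaches to $e^Qe^{\theta J}\rv$ is therefore
\[
T_\theta=\tau_Q^2\det M,\qquad F_\theta=\tau_Q^2\big(\det(M)\,w+\sin\theta\;q\adj(M)\rho\big).
\]
This proves \eqref{rot}. These expressions are entire in $\theta$, so they satisfy \eqref{quad} for all $\theta$. Setting $\theta=\pi/2$ and removing the sign $(-1)^r$ gives $T'$ and
\[
F'=\tau_Q^2\big(\det(\Omega)\,w-q\adj(\Omega)\rho\big).
\]

The series $\Omega_{ij}$ has no constant term. Its linear term is $\lv H(t)\beta_i\beta_j\rv$, because $\lv H(t)$ only detects terms quadratic in $y$. By Lemma \ref{L2}, the part of $T'$ of lowest degree is $\Delta$, which has degree $r$.

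For $f\in\cH$, put $Y=e^{H(t)}\phi[f]e^{-H(t)}$. Then
\[
\Res_zwe^\xi f(-z)=\big(\langle D_aY\rangle\big)_a,\qquad
\Res_z\rho e^\xi f(-z)=\big(\langle Y\beta_i(t)\rangle\big)_i .
\]
If $f=f_j$, these are the $j$-th columns of $q$ and of $\Omega$, and \eqref{orth} follows. If $f_-=-Cf_+$ and $\omega(f,U)=0$, then $\phi[f]$ kills $v$ and commutes with every $\beta_i$. In that case both columns vanish.
\end{proof}

\subsection{The isotropic subspace of a tau function}\label{S32}
Let $T$ and $\Psi=we^\xi$ be as in Definition \ref{def}. Let $\cM$ be the set of row vectors $\Phi=Ge^\xi$, with $G\in\cK((z^{-1}))^N$, such that
\[
\Res_z\Phi(t,z)\,(\pa^\alpha\Psi)(t,-z)^\top=0
\]
for every monomial $\pa^\alpha$ in the time derivatives. This is a $\cK$--vector space, stable under all time derivatives. By \eqref{bil} it contains the rows $\Psi_a$ of $\Psi$. The first two parts of the next lemma are the usual derivation of the linear problem.

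\begin{lemma}\label{L3}
\leavevmode
\begin{enumerate}
\item[(a)] If $Ge^\xi\in\cM$ and $G=O(z^{-1})$, then $G=0$.
\item[(b)] The vectors $\pa_a^k\Psi_a$, for $1\le a\le N$ and $k\ge0$, span $\cM$. There are $u_{a,j}\in\cK$ with
\begin{equation}\label{third}
\pa_{t_{a,3}}\Psi_a=(\pa_a^3+u_{a,2}\pa_a^2+u_{a,1}\pa_a+u_{a,0})\Psi_a .
\end{equation}
\item[(c)] For $a\ne b$ we have $w_{ab}^2=\frac1{2z}\pa_a(T^{[b]}/T)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Suppose that $G=G_kz^{-k-1}+\cdots$ with $k\ge0$. Pairing with $(\sum_a\pa_a)^k\Psi=(z^kI+\cdots)e^\xi$ gives $G_k=0$.

(b) The $a$-th component of $(\pa_a^k\Psi_a)e^{-\xi}$ is $z^k+O(z^{k-1})$, and the other components are $O(z^{-1})$. So these vectors can be used to cancel the polynomial part of any element of $\cM$, after which (a) applies. The polynomial part of $(\pa_{t_{a,3}}\Psi_a)e^{-\xi}$ is a monic cubic in the $a$-th component, which gives \eqref{third}.

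(c) Let $\Gamma$ be the coefficient of $z^{-1}$ in $w$. It is symmetric, by \eqref{bil} at $t'=t$. By (a), $\pa_b\Psi_a=\Gamma_{ab}\Psi_b$ for $a\ne b$. Hence
\[
\pa_b(\Psi_{ab}^2)=2\Gamma_{ab}\Psi_{ab}\Psi_{bb}=\pa_a(\Psi_{bb}^2).
\]
By \eqref{cw}, the difference of the two sides in (c) is therefore killed by $\pa_b+2z$. This operator is injective on $\cK((z^{-1}))$.
\end{proof}

Definition \ref{def} puts no bound on the denominators of the coefficients of $w$. We now show that there is one. Let $\cS=\cR[[z^{-1}]]$. We use the theorem of Cashwell and Everett \cite{CE} that the ring of all formal power series in countably many variables over $\CC$ is a unique factorization domain. It applies to both $\cR$ and $\cS$.

\begin{lemma}\label{L4}
There is $0\ne d\in\cR$ such that all entries of $dw$ lie in $\cS$.
\end{lemma}
\begin{proof}
By \eqref{cw} and Lemma \ref{L3}(c), every $w_{ab}^2$ lies in $\Frac\cS\subset\cK((z^{-1}))$. Let $\varpi$ be a prime element of $\cS$ that divides no nonzero element of $\cR$. Extend its valuation $\nu$ to the finite extension of $\Frac\cS$ generated by the $w_{ab}$. Note that $\nu$ vanishes on $\cK\setminus\{0\}$. We claim that
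\begin{equation}\label{val}
\nu(w_{ab})\in\ZZ_{\ge0}\qquad\text{whenever }w_{ab}\ne0 .
\end{equation}

This is clear if $\varpi$ is associated to $z^{-1}$, so assume that it is not. Then $\nu(z)=0$. Fix $b$, and put $\nu(he^{\xi_b})=\nu(h)$. Let $Y=he^{\xi_b}\neq0$ with $h^2\in\Frac\cS$, and let $\pa$ be a time derivative. Logarithmic differentiation gives
\[
\frac{\pa Y}Y=\nu(Y)\frac{\pa\varpi}\varpi+\varepsilon,\qquad \varepsilon\in\Frac\cS,\quad\nu(\varepsilon)\ge0 .
\]
Thus $\pa Y$ is zero or of the same type as $Y$, and $\nu(\pa Y)\ge\nu(Y)-1$. By iteration, the following statements hold for all $k\ge0$.
\begin{enumerate}
\item If $\nu(Y)\in\ZZ_{\ge0}$, then $\nu(\pa^kY)\ge0$.
\item If $\varpi\mid\pa\varpi$, then $\nu(\pa^kY)\ge\nu(Y)$.
\item If $\nu(Y)\notin\ZZ_{\ge0}$ and $\varpi\nmid\pa\varpi$, then $\nu(\pa^kY)=\nu(Y)-k$.
\end{enumerate}
Case (3) cannot occur for $Y=\Psi_{ab}$ and $\pa=\pa_a$. Otherwise the $b$-th component of the right side of \eqref{third} would have valuation $\nu(Y)-3$, while that of the left side is at least $\nu(Y)-1$. So the numbers $\nu(\pa_a^k\Psi_{ab})$ are bounded below, for all $a$ and $k$. By Lemma \ref{L3}(b), $\nu$ is bounded below on the $b$-th components of all elements of $\cM$.

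Suppose that \eqref{val} fails for some $a$. Since $\pa^k\Psi_a\in\cM$, statement (3) forces $\varpi\mid\pa\varpi$ for every time derivative $\pa$. Then $\varpi$ divides all of its higher time derivatives. One of these is a unit, because $z^{-1}\nmid\varpi$. This contradiction proves \eqref{val}.

Primes of $\cR$ remain prime in $\cS$. So each remaining prime of $\cS$ is associated to a prime of $\cR$. Also, every unit of $\cS$ is a square. By \eqref{val}, each nonzero entry therefore satisfies $w_{ab}^2=\kappa G^2$ with $\kappa\in\cK$ and $G\in\cS$. The element $w_{ab}/G\in\cK((z^{-1}))$ has a square independent of $z$, so it lies in $\cK$. Take for $d$ a common denominator of these finitely many elements.
\end{proof}

Let $W\subset\cH$ be the span of the Taylor coefficients, at $t=0$, of the rows of $d\Psi$. By \eqref{bil} and the Leibniz rule,
\[
\Res_z\pa^\alpha(d\Psi)(t,z)\,\pa^{\alpha'}(d\Psi)(t,-z)^\top=0
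\]
for all $\alpha,\alpha'$. Setting $t=0$ shows that $W$ is isotropic.

\begin{lemma}\label{L5}
The space $U=\{f\in\cH_-:\omega(W,f)=0\}$ is finite dimensional.
\end{lemma}
\begin{proof}
Write $(\sum_a\pa_a)^k(d\Psi)=F_ke^\xi$, so that $F_k=d\,z^kI+O(z^{k-1})$. For $f\in U$ and $k\ge0$,
\begin{equation}\label{Fk}
\Res_zF_ke^\xi f(-z)=0 .
\end{equation}
Substitute $t_{a,n}=\frac2n\sum_{i=1}^mx_{a,i}^n$, and denote images under this substitution by a tilde. The first $m$ power sums in $m$ variables are algebraically independent. So we can fix $m$ such that $\tilde d\ne0$ in $\CC[[x]]$. The series $e^{\xi_a}$ becomes the expansion in $x$ of
\[
\Lambda_a(z)=\prod_{i=1}^m\frac{1+x_{a,i}z}{1-x_{a,i}z}=(-1)^m+\sum_{i=1}^m\frac{c_{a,i}}{1-x_{a,i}z},\qquad c_{a,i}\in\CC(x).
\]
Let $\mathbb L=\Frac\CC[[x]]$, and let $\Lambda^\infty_a\in\mathbb L[[z^{-1}]]$ be the expansion of $\Lambda_a$ at $z=\infty$. Comparing the two expansions of each partial fraction gives, for $u\in\CC[[x]]((z^{-1}))$,
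\[
\Res_zu\Lambda_a=\Res_zu\Lambda_a^\infty+\sum_ic_{a,i}\,x_{a,i}^{-1}\,u(1/x_{a,i}).
\]
Put $\Lambda^\infty={\rm diag}(\Lambda_a^\infty)$. Then \eqref{Fk} becomes
\[
\Res_z\tilde F_k\Lambda^\infty f(-z)=\sum_{a,i}\lambda_{k,a,i}\,f_a(-1/x_{a,i}),
\]
where the vectors $\lambda_{k,a,i}\in\mathbb L^N$ do not depend on $f$.

Suppose that $U$ contains $Nm+1$ linearly independent elements $f^{(j)}$. They remain independent over $\mathbb L$. Choose $\kappa_j\in\mathbb L$, not all zero, with $\sum_j\kappa_jf_a^{(j)}(-1/x_{a,i})=0$ for all $a$ and $i$. Then $h=\sum_j\kappa_jf^{(j)}$ is nonzero, and $\Res_z\tilde F_k\Lambda^\infty h(-z)=0$ for all $k$. But if $h=h_kz^{-k-1}+\cdots$ with $h_k\ne0$, this residue equals $\pm\tilde d\,h_k\ne0$. Hence $\dim U\le Nm$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}
Proposition \ref{P3} gives \eqref{rot}, shows that the functions \eqref{all} are CKP tau functions, and determines their order of vanishing. For the converse, let $T^{1/2}$ be any CKP tau function, and keep the notation of Subsection \ref{S32}.

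\emph{Step 1: choice of $Q$.}
Let $P=\{f_+:f\in W\}$. For $f,h\in W$, isotropy gives $\omega(f_+,h_-)=\omega(h_+,f_-)$. So
\[
B(f_+,h_+)=-\omega(f_+,h_-)
\]
is a well--defined symmetric form on $P$. Extend it to a symmetric form on $\cH_+$, and define $Q$ by $\omega(p,Cp')=B(p,p')$.

Let $h\in W$ and put $u=h_-+Ch_+\in\cH_-$. Then $\omega(P,u)=0$, so $u\in U$. The vector $h-u=h_+-Ch_+$ is orthogonal to $U$, because $h$ and $u$ are. Hence $W\subset W(Q,U)$.

\emph{Step 2: the wave functions agree.}
By Lemma \ref{L5}, we can apply Proposition \ref{P3} to $Q$ and a basis of $U$. Let $(T',F')$ be the resulting pair. By \eqref{orth} and Step 1,
\[
\Res_zF'(t,z)e^{\xi(t,z)}\,(d\Psi)(t',-z)^\top=0 .
\]
Differentiate in $t'$ and set $t'=t$. This shows that the rows of $\Psi'=F'e^\xi/T'$ lie in $\cM$. Since $(\Psi'-\Psi)e^{-\xi}=O(z^{-1})$, Lemma \ref{L3}(a) gives $\Psi'=\Psi$.

\emph{Step 3: the tau functions agree.}
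Both $T$ and $T'$ satisfy \eqref{cw} with the same $w$. Since $\pa_b+2z$ is injective, $h=T/T'$ satisfies $h^{[b]}=h$ for all $b$. Comparing successive powers of $z^{-1}$ shows that every time derivative of $h$ vanishes.

Write $h=h_1/h_2$ with $h_1,h_2$ coprime in $\cR$. Then each $h_i$ divides its first derivatives, hence all its derivatives, and so it is a unit. Thus $h\in\cR$, and $h$ is constant. This proves \eqref{all}.

\emph{Step 4: the regular scalar case.}
A regular tau function has $r=0$, so it is a multiple of some $\tau_Q$. Let $N=1$ and $\tau_Q=\tau_{Q'}$. By \eqref{cw}, the two wave functions are the same function $\Psi$. For $p\in\cH_+$, put $f=(C-C')p\in\cH_-$. By \eqref{orth} with $U=0$, we have $\Res_z\Psi(t,z)f(-z)=0$. Applying $\pa_1^k$ at $t=0$ for $k=0,1,\dots$ gives $f=0$. Hence $Q=Q'$. \qed

\section{Zeros of CKP tau functions}
We now combine Theorem \ref{T2} with Lemma \ref{L2}. The determinant $\Delta$ plays the role of the determinantal tangent cone of a theta divisor in the Riemann--Kempf theorem \cite{Ke}.

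\subsection{Proof of Theorem \ref{T3}}
By Theorem \ref{T2} and Proposition \ref{P3}, $\tau^2$ lies in $\cR$, and $\ini(\tau^2)$ is a constant multiple of $\ini(\Delta)$. Each non--unit factor of $\tau^2$ contributes a nonconstant factor to $\ini(\tau^2)$, and a repeated factor contributes a repeated one. By Lemma \ref{L2}, $\tau^2$ has at most $2N$ irreducible factors, and none is repeated. So $\tau^2$ is a square in $\cK$ only if it is a unit of $\cR$. The following example shows that the bound is attained. \qed

\medskip
\noindent\textbf{Example.} Take $N=1$, $Q=0$, $\beta_1=\phi_{1/2}$ and $\beta_2=\phi_{3/2}$, and write $x=t_{1,1}$ and $t_3=t_{1,3}$. By \eqref{two},
\[
\Omega=\begin{pmatrix}x&x^2/2\\x^2/2&x^3/3-t_3\end{pmatrix}.
\]
For $J=\frac12(\phi_{1/2}^2+\phi_{-1/2}^2+\phi_{3/2}^2+\phi_{-3/2}^2)$, formula \eqref{rot} gives
\[
\lv e^{H(t)}e^{\theta J}\rv^{-2}=\cos^2\theta-\Big(x+\frac{x^3}3-t_3\Big)\sin\theta\cos\theta+x\Big(\frac{x^3}{12}-t_3\Big)\sin^2\theta .
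\]
The series for $\lv e^{\theta J}\rv=1/\cos\theta$ diverges at $\theta=\pi/2$. The continued value there is $\tau^2=x(x^3/12-t_3)$, which has two irreducible factors. Making the same choice in each of $N$ components gives
\[
\tau^2=\prod_{a=1}^Nt_{a,1}\Big(\frac{t_{a,1}^3}{12}-t_{a,3}\Big),
\]
which has $2N$ irreducible factors.

\subsection{Proof of Corollary \ref{C1}}
Suppose that $\tau=h_1/h_2$ is a tau function, where $h_1,h_2$ are coprime polynomials, not both constant. By \eqref{cw}, the coefficients of $w$ are rational functions. So \eqref{bil} and \eqref{cw} are identities between rational functions, and every translate of $\tau$ is again a tau function.

By the Nullstellensatz, there is a point at which exactly one of $h_1,h_2$ vanishes. Translate it to the origin. The resulting tau function lies in $\cK$ and is not regular, which contradicts Theorem \ref{T3}. \qed

\section{Conclusions and Discussion}
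Theorem \ref{T1} answers the question of \cite{WGC} for general $g$ and any number of components. For generators with unbounded coefficients and divergent exponential series, only the formal statement (i) is asserted. Theorem \ref{T2} shows that two exponentials of elements of $\mathfrak g$ produce every CKP tau function. Theorem \ref{T3} shows that a CKP tau function has a square--root branch along each component of its zero set.

We have used only the bosonization in which every component carries odd times. It is natural to ask for the analogous classification for the second bosonization of \cite{A}, and for hierarchies of type C with a discrete variable. We do not treat these cases here.

\end{document}
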